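\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{stp}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sq}{Sq}

\title{Proper embeddings of open $4$-manifolds in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40, 57R40}
\keywords{Open 4-manifolds, proper embeddings, Seifert forms, ambient surgery}

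\begin{document}

\begin{abstract}
We show that an open, orientable, smooth $4$-manifold has a proper smooth embedding in $\R^6$ if and only if it is spin, which answers a question from the K3 problem list. Nothing is assumed about the ends or the fundamental group and, in contrast to the closed case, there is no condition on the signature. The same method gives a proper smooth embedding of every open, orientable $4$-manifold in $\R^7$. We deduce that a closed, orientable, topological $4$-manifold, smoothable or not, embeds topologically in $\R^6$ exactly when it is spin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

An embedding of a manifold in $\R^N$ is \emph{proper} if its image is a closed subset. For closed manifolds this is automatic, and a theorem of Cappell--Shaneson says that a closed, connected, oriented, smooth $4$-manifold embeds smoothly in $\R^6$ if and only if it is spin and has signature zero \cite{CS79,Rub82}. A manifold is \emph{open} if it has no boundary and no compact component. An open, orientable $4$-manifold which embeds properly in $\R^6$ must still be spin, and the K3 problem list asks whether every open, spin, smooth $4$-manifold has such an embedding \cite[Chapter 4]{K3}. Our main result is that it does.

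\begin{thm}\label{thm:six}
An open, orientable, smooth $4$-manifold admits a proper smooth embedding in $\R^6$ if and only if it is spin.
\end{thm}

With one more dimension the spin condition disappears.

\begin{thm}\label{thm:seven}
Every open, orientable, smooth $4$-manifold admits a proper smooth embedding in $\R^7$.
\end{thm}

Together these theorems decide, for every $N\geq 6$, which open, orientable $4$-manifolds embed properly in $\R^N$. Both will be deduced from a single embedding criterion, Proposition~\ref{prop:criterion}. Two remarks on their scope follow.

\begin{rmk}
No finiteness or tameness is assumed. The manifold may have uncountably many ends, its homology and fundamental group may be infinitely generated, and the signatures of its compact submanifolds may be unbounded. Orientability is used throughout, and we do not treat the non-orientable case.
\end{rmk}

\begin{rmk}
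One cannot replace $\R^6$ by $\R^5$ in Theorem~\ref{thm:six}. A connected, properly embedded $4$-manifold $X\subset\R^5$ divides $\R^5$ into two manifolds $A$ and $B$ with boundary $X$. By the Mayer--Vietoris sequence, $H_2(X)$ is the direct sum of the kernels of the maps to $H_2(A)$ and $H_2(B)$, and the intersection form vanishes on each kernel. This is impossible if $X$ is a punctured $K3$ surface, whose form has signature $-16$.
\end{rmk}

Theorem~\ref{thm:six} also says something about closed manifolds. Cappell and Shaneson showed that the signature condition can be dropped for piecewise linear embeddings which are not required to be locally flat \cite{CS79}. We obtain the analogue for topological $4$-manifolds, including those which have no smooth structure, such as the $E_8$-manifold.

\begin{cor}\label{cor:top}
A closed, connected, orientable, topological $4$-manifold admits a topological embedding in $\R^6$ if and only if it is spin. In that case the image can be taken to be a smooth submanifold away from one point.
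\end{cor}

Finally, we can list the $4$-manifolds which are cut out transversely by two equations in six real variables.

\begin{cor}\label{cor:fibres}
A connected, smooth $4$-manifold without boundary is diffeomorphic to a regular fibre of a smooth map $\R^6\to\R^2$ if and only if it is spin and is either non-compact or closed with signature zero.
\end{cor}

\subsection{Background}

\subsubsection{Embeddings of $4$-manifolds}
Every smooth $4$-manifold embeds in $\R^8$, by Whitney \cite{Whi44}. Closed, orientable ones embed in $\R^7$, by combining work of Bo\'echat--Haefliger and Donaldson \cite{BH70,Don87}, and Fang \cite{Fan94} determined which closed, non-orientable ones do. Ruberman \cite{Rub82} gave a proof of the Cappell--Shaneson criterion for $\R^6$. These results are surveyed in \cite[\S2]{Sko08}.

Hirsch \cite{Hir61} proved that open $n$-manifolds embed in $\R^{2n-1}$. His embeddings are obtained by compressing the manifold towards a spine, and need not be proper. The closed theory shows that each compact piece of an open, spin $4$-manifold embeds in $\R^6$, because its double is spin and has signature zero. However, it does not provide embeddings of larger and larger pieces which extend one another, nor does it keep the later pieces away from a given compact set. These are the two points that we have to address.

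\subsubsection{Seifert forms and ambient surgery}
Our geometric tools come from high-dimensional knot theory. Kervaire and Levine \cite{Ker65,Lev69} realised prescribed Seifert forms by embedded handlebodies, and used the Whitney trick to perform ambient surgery on spheres on which the Seifert form vanishes. We adapt both constructions to an infinite handlebody with infinitely many surgeries. This requires one Seifert form which suits all of the surgeries at once, and such a form cannot be found by making an arbitrary choice at each finite stage (Example~\ref{exa:lookahead}). To construct it we divide by the radical of the intersection form to obtain free abelian groups. That device was used by Teichner and Vogt to show that non-compact, oriented $4$-manifolds are spin$^c$ \cite{TV} (see also \cite[\S5.7]{GS99}).

\subsection{Outline}
In Section~\ref{sec:presentations} we show that a connected, open, oriented $4$-manifold $X$ can be obtained, by connected-sums and surgeries on $2$-spheres, from a manifold $V$ which has only $0$- and $2$-handles. Section~\ref{sec:forms} is algebraic, and produces a Seifert form on $H_2(V)$ adapted to these spheres. In Section~\ref{sec:realisation} we realise the form by an injective immersion $V\to\R^5$. The graph of a proper function on $V$ is then properly embedded in $\R^5\times\R$, and in Section~\ref{sec:surgery} we carry out the surgeries on this graph to prove Theorem~\ref{thm:six}. Theorem~\ref{thm:seven} is proved in parallel, with a normal Euler class in place of the Seifert form. The corollaries are proved in Section~\ref{sec:applications}.

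\subsection{Notation}
Manifolds are second countable. Manifolds and embeddings are smooth unless we call them topological, and corners are rounded without comment. Homology has integer coefficients unless others are shown. We write $-U$ for an oriented manifold $U$ with its orientation reversed, $\natural$ for boundary connected-sum, and $\St(m,k)=\SO(m)/\SO(m-k)$ for the Stiefel manifold of $k$-frames in $\R^m$. A \emph{framed $k$-sphere} in a $4$-manifold is an embedding of $S^k\times D^{4-k}$ in its interior. Surgery on a framed circle produces a framed $2$-sphere, the \emph{belt sphere}, and surgery on the belt sphere gives back the original manifold.

\section{Surgery presentations of open $4$-manifolds}\label{sec:presentations}

The goal of this section is a normal form for open $4$-manifolds. We describe it in Section~\ref{sbs:definition} and prove that it exists in Section~\ref{sbs:existence}.

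\subsection{Definition of a surgery presentation}\label{sbs:definition}

By a \emph{$2$-handlebody} we mean a compact, oriented $4$-manifold, possibly disconnected, built from $0$-handles and $2$-handles alone. Its components are simply-connected, and its second homology is free with one generator for each $2$-handle. We need the following classical fact.

\begin{thm}[{\cite{Kap79}, \cite[\S5.7]{GS99}}]\label{thm:filling}
Every closed, connected, spin $3$-manifold is the spin boundary of a connected, spin $2$-handlebody.
\end{thm}

In particular every closed, connected, oriented $3$-manifold bounds a connected $2$-handlebody, since it admits a spin structure.

\begin{dfn}\label{dfn:presentation}
Set $V_0=\emptyset$. A \emph{surgery presentation} consists of the following data for each $n\geq1$.
\begin{enumerate}[(i)]
\item A $2$-handlebody $V_n$ containing $V_{n-1}$ in its interior, such that the \emph{layer} $L_n:=V_n\sm\Int V_{n-1}$ is built from $\partial V_{n-1}\times I$ by adding $0$- and $2$-handles.
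\item Finitely many disjoint $4$-balls in $\Int L_n$, grouped in pairs. We write $L_n^\#$ for the oriented manifold obtained by deleting their interiors and joining each pair by a tube $S^3\times I$, as in a connected-sum.
\item Finitely many disjoint framed $2$-spheres in $L_n^\#$, called the \emph{surgery spheres of level $n$}. We write $L_n'$ for the result of surgery on them.
\end{enumerate}
The manifolds $L_n$, $L_n^\#$ and $L_n'$ have the same boundary, so we may form
\[
V:=\bigcup_n L_n,\qquad V^\#:=\bigcup_n L_n^\#,\qquad V':=\bigcup_n L_n'.
\]
The data are a surgery presentation \emph{of $X$} if $V'$ is diffeomorphic to $X$. The presentation is \emph{spin} if $V$ is spin.
\end{dfn}

Given a surgery presentation, set $H_n:=H_2(V_n)$. The maps $H_{n-1}\to H_n$ are injective, so $H:=H_2(V)$ is the increasing union of the $H_n$. Let $Q$ be the intersection form on $H$. We will also use the manifold
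\[
W_n:=V_{n-1}\cup L_n^\#,
\]
in which only the tubes of level $n$ have been added. The complement in $V_n$ of the open balls of level $n$ is contained in both $V_n$ and $W_n$, and both inclusions induce isomorphisms on $H_2$. This identifies $H_2(W_n)$ with $H_n$, preserving the intersection forms. Let $S_n\subset H_n$ be the subgroup generated by the surgery spheres of level $n$. These spheres have trivial normal bundles and are disjoint from one another and from $V_{n-1}$. Hence
\begin{equation}\label{eq:orthogonal}
Q(S_n,\,H_{n-1}+S_n)=0\qquad\text{for all } n\geq 1.
\end{equation}

\subsection{Existence of surgery presentations}\label{sbs:existence}

\begin{prop}\label{prop:presentation}
Every connected, open, oriented $4$-manifold $X$ has a surgery presentation. If $X$ is spin, then it has a spin surgery presentation.
\end{prop}

The proof comes after three lemmas, each of which is a standard construction.

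\begin{lem}\label{lem:exhaustion}
A connected, open $4$-manifold $X$ is the union of compact, connected, codimension zero submanifolds $X_1,X_2,\dots$ such that $X_1$ is a ball and, for $n\geq2$, the following hold.
\begin{enumerate}[(i)]
\item $X_{n-1}\subset\Int X_n$.
\item Each component of $X_n\sm\Int X_{n-1}$ contains exactly one component of $\partial X_{n-1}$ and at least one component of $\partial X_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a compact, connected, codimension zero submanifold $K\subset X$ \emph{full} if every component of $X\sm\Int K$ is non-compact and has connected boundary. A ball is full. Any compact set lies in the interior of a full submanifold, as follows. Enclose it in a compact, connected, codimension zero submanifold $K$. Then $X\sm\Int K$ has finitely many components, and we add the compact ones to $K$. If a remaining component has disconnected boundary, add to $K$ a tubular neighbourhood of an arc in that component joining two of its boundary components. The component stays connected and non-compact, and has one boundary component fewer. After finitely many steps $K$ is full.

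We can therefore exhaust $X$ by full submanifolds which satisfy (i), starting with a ball. Let $C$ be a component of $X_n\sm\Int X_{n-1}$, and let $Z$ be the component of $X\sm\Int X_{n-1}$ containing it. Since $X_n$ is connected, $C$ meets $\partial X_{n-1}$, and so $C\cap\partial X_{n-1}$ is the connected manifold $\partial Z$. If $C$ missed $\partial X_n$, it would be open and closed in $Z$, and $Z$ would be compact. This proves (ii).
\end{proof}

\begin{lem}\label{lem:trade}
Let $C$ be a compact, connected, oriented cobordism between non-empty, closed, connected $3$-manifolds $Y$ and $Y_0$. Surgery on finitely many disjoint framed circles turns $C$ into a cobordism built from $Y\times I$ by adding only $2$-handles. If $C$ is spin, we can arrange that the new cobordism is spin and induces the same spin structures on $Y$ and $Y_0$.
\end{lem}

\begin{proof}
As $C$ is connected and both ends are non-empty, it has a handle decomposition relative to $Y$ with only $1$-, $2$- and $3$-handles, attached in this order. The union of the collar and the $1$-handles is $(Y\times I)\natural(\natural^k S^1\times D^3)$ for some $k$. Surgery on the core of $S^1\times D^3$, with either framing, produces $D^2\times S^2$. So surgery on the $k$ cores turns this part of $C$ into $(Y\times I)\natural(\natural^k D^2\times S^2)$, which is $Y\times I$ with $2$-handles attached along a $0$-framed unlink. The surgeries take place in the interior, so the remaining handles are attached as before.

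Seen from the other end, the $3$-handles are $1$-handles attached to $Y_0\times I$, and we replace them by $2$-handles in the same way. The dual of a $2$-handle is a $2$-handle, so this proves the first statement. If $C$ is spin, the two framings of a circle induce the two spin structures on that circle. We use the framing which induces the bounding one, and then the spin structure extends over the surgery.
\end{proof}

\begin{lem}\label{lem:double}
Let $U$ be a connected $2$-handlebody with boundary $Y$. Then $(-U)\# U$ is obtained from $Y\times I$, relative to the boundary, by surgery on finitely many disjoint framed circles.
\end{lem}

\begin{proof}
Let $U^\circ$ be the complement of a small open ball in the $0$-handle of $U$. Turned upside down, $U^\circ$ consists of a collar on $Y$ and $2$-handles. Hence $U^\circ\times I$ consists of a collar on $Y\times I$ and $5$-dimensional $2$-handles, so it is the trace of surgeries on circles in $Y\times I$. The result of these surgeries is the remainder of $\partial(U^\circ\times I)$, which is $(-U^\circ)\cup(S^3\times I)\cup U^\circ=(-U)\#U$.
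\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:presentation}]
Choose an exhaustion as in Lemma~\ref{lem:exhaustion}. We will construct layers such that $L_n'$ is diffeomorphic to $X_n\sm\Int X_{n-1}$ relative to the boundary. Take $L_1=X_1$, with no tubes or spheres.

Let $n\geq2$ and let $C$ be a component of $X_n\sm\Int X_{n-1}$. Write $Y=C\cap\partial X_{n-1}$, and let $Y_0,\dots,Y_r$ be the components of $C\cap\partial X_n$. For $1\leq i\leq r$ choose a connected $2$-handlebody $U_i$ with $\partial U_i=Y_i$. If $X$ is spin, use Theorem~\ref{thm:filling} to choose it so that the spin structure on $Y_i$ extends. Capping off these $r$ boundary components gives a connected cobordism
\[
C^+:=C\cup(-U_1)\cup\dots\cup(-U_r)
\]
from $Y$ to $Y_0$, which is spin if $X$ is. Let $D$ be the cobordism obtained from $C^+$ by Lemma~\ref{lem:trade}.

Applying Lemma~\ref{lem:double} to collars of $Y_1,\dots,Y_r$ shows that $C^+\#U_1\#\cdots\#U_r$ is obtained from $C$ by surgery on circles. A second collection of surgeries on circles, namely those from Lemma~\ref{lem:trade}, then gives $D\#U_1\#\cdots\#U_r$. By general position, the second collection of framed circles can be isotoped off the framed belt spheres of the first. Thus all of the surgeries can be performed simultaneously on $C$. Reversing them, we see that $C$ is obtained from $D\#U_1\#\cdots\#U_r$ by surgery on disjoint framed $2$-spheres.

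Let $L_n$ be the disjoint union, over all components $C$, of the manifolds $D\sqcup U_1\sqcup\dots\sqcup U_r$. This is a cobordism from $\partial X_{n-1}$ to $\partial X_n$ with only $0$- and $2$-handles. The connected-sums and the $2$-spheres of the previous paragraph supply the data (ii) and (iii) of Definition~\ref{dfn:presentation}, and $L_n'\cong X_n\sm\Int X_{n-1}$ as required. If $X$ is spin, each layer has a spin structure which agrees on its boundary with the one coming from $X$, and so $V$ is spin.
\end{proof}

\section{Seifert forms adapted to a surgery presentation}\label{sec:forms}

We now prove the algebraic statement which allows infinitely many surgeries to be carried out ambiently. It is stated in Section~\ref{sbs:forms} and proved in Section~\ref{sbs:formsproof}, after which we give an example.

\subsection{Adapted forms}\label{sbs:forms}

\begin{stp}\label{stp:lattices}
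Let $0=H_0\subset H_1\subset\cdots$ be finitely generated free abelian groups with union $H$, and let $Q\colon H\times H\to\Z$ be a symmetric bilinear form. For $n\geq 1$, let $S_n\subset H_n$ be subgroups satisfying \eqref{eq:orthogonal}.
\end{stp}

\begin{dfn}
A \emph{Seifert form} for $Q$ is a bilinear form $\theta\colon H\times H\to\Z$ such that
\[
\theta(x,y)+\theta(y,x)=Q(x,y)
\]
for all $x,y\in H$. It is \emph{adapted} if $\theta(S_n,\,H_{n-1}+S_n)=0$ for all $n\geq1$. A homomorphism $c\colon H\to\Z$ is \emph{characteristic} if $c(x)\equiv Q(x,x)\pmod 2$ for all $x\in H$.
\end{dfn}

\begin{prop}\label{prop:forms}
In Setup~\ref{stp:lattices} the following hold.
\begin{enumerate}[(i)]
\item If $Q$ is even, then it has an adapted Seifert form.
\item For any $Q$, there is a characteristic homomorphism which vanishes on every $S_n$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:forms}}\label{sbs:formsproof}

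The idea is to replace $H_n$ by a larger group which already contains the subgroups $S_m$ of all later levels. This group may have infinite rank, but the successive quotients will be finitely generated. By the \emph{radical} of a subgroup $G\subset H$ we mean $\{x\in G\mid Q(x,G)=0\}$.

\begin{lem}\label{lem:filtration}
There are subgroups $A_0\subset A_1\subset\cdots$ of $H$, with radicals $R_0,R_1,\dots$, such that $R_0=A_0$ and, for all $n\geq0$:
\begin{enumerate}[(i)]
\item $H_n\subset A_n$ and $S_{n+1}\subset R_n$;
\item $R_{n+1}\subset R_n$;
\item $A_{n+1}/A_n$ is a finitely generated free abelian group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_m$ be the radical of $H_m$, and define
\[
T_n:=\sum_{m>n}(S_m+N_m),\qquad
A_n:=\{x\in H\mid kx\in H_n+T_n\text{ for some }k\geq1\}.
\]
Since $T_n\subset H_{n+1}+T_{n+1}$, we have $A_n\subset A_{n+1}$. By \eqref{eq:orthogonal}, the subgroup $S_m+N_m$ of $H_m$ is orthogonal to itself and to $H_{m-1}$. In particular it is orthogonal to $S_l+N_l$ for every $l<m$. It follows that $Q(T_n,H_n+T_n)=0$, and therefore
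\begin{equation}\label{eq:tail}
T_n\subset R_n.
\end{equation}
This proves (i). As $H_0=0$, it also shows that $Q$ vanishes on $A_0$, so $R_0=A_0$.

For (ii), let $x\in R_{n+1}$ and write $kx=y+t$ with $k\geq1$, $y\in H_{n+1}$ and $t\in T_{n+1}$. Both $x$ and $t$ are orthogonal to $H_{n+1}$, so $y\in N_{n+1}$. Hence $kx\in T_n$, and so $x\in A_n$. Since $x$ is orthogonal to $A_{n+1}\supset A_n$, it lies in $R_n$.

For (iii), consider the homomorphism $A_{n+1}\to\Hom(H_{n+1},\Z)$ given by $x\mapsto Q(x,-)$. An element of its kernel is orthogonal to $H_{n+1}$ and, by \eqref{eq:tail}, to $T_{n+1}$. So the kernel is $R_{n+1}$, and $A_{n+1}/R_{n+1}$ is finitely generated. By (ii), $A_{n+1}/A_n$ is a quotient of this group. It is torsion-free by the definition of $A_n$, and hence it is finitely generated and free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
By Lemma~\ref{lem:filtration}, $H$ is the union of the $A_n$, and we can choose splittings $A_{n+1}=A_n\oplus B_{n+1}$ with $B_{n+1}$ finitely generated and free.

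For (i), we construct Seifert forms $\theta_n$ for the restrictions of $Q$ to the $A_n$, each extending the previous one, such that $\theta_n(R_n,A_n)=0$. Since $Q$ vanishes on $A_0$, we can take $\theta_0=0$. Suppose that $\theta_n$ has been defined. Choose a basis $b_1,\dots,b_k$ of $B_{n+1}$ and define a bilinear form $\beta$ on $B_{n+1}$ by
\[
\beta(b_i,b_j):=\begin{cases}Q(b_i,b_j)& \text{if } i<j,\\ \tfrac12Q(b_i,b_i)& \text{if } i=j,\\ 0& \text{if } i>j.\end{cases}
\]
It takes integer values because $Q$ is even. For $a,a'\in A_n$ and $b,b'\in B_{n+1}$, set
\[
\theta_{n+1}(a+b,\,a'+b'):=\theta_n(a,a')+Q(a,b')+\beta(b,b').
\]
This is a Seifert form extending $\theta_n$. If $r\in R_{n+1}$, then $r\in R_n\subset A_n$ by Lemma~\ref{lem:filtration}(ii), and so
\[
\theta_{n+1}(r,\,a'+b')=\theta_n(r,a')+Q(r,b')=0.
\]
This completes the induction. The $\theta_n$ define a Seifert form $\theta$ on $H$. It is adapted because $S_n\subset R_{n-1}$ and $H_{n-1}+S_n\subset A_{n-1}$.

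For (ii), write $H=A_0\oplus B_1\oplus B_2\oplus\cdots$. Define $c$ to be zero on $A_0$, and to send each element $b$ of a chosen basis of each $B_n$ to $Q(b,b)$. The function $x\mapsto Q(x,x)$ is additive modulo $2$ and vanishes on $A_0$, so $c$ is characteristic. It vanishes on $S_n$ because $S_n\subset R_{n-1}\subset R_0=A_0$.
\end{proof}

\subsection{An example}

The values of an adapted form on $H_1$ can be constrained by a subgroup $S_n$ with $n$ arbitrarily large. This is the reason for using the groups $A_n$ in place of the $H_n$.

\begin{exa}\label{exa:lookahead}
Fix $n\geq2$. Let $H_1=\dots=H_{n-1}$ have basis $x,y$, and let $H=H_n$ have basis $x,y,a,b$. Set
\[
Q(x,y)=4,\qquad Q(x,b)=Q(a,y)=2,\qquad Q(a,b)=1,
\]
and let $Q$ vanish on all other unordered pairs of basis vectors. Let $S_n$ be generated by $x-2a$ and $y-2b$, and let the other $S_m$ be zero. Then \eqref{eq:orthogonal} holds. An adapted Seifert form satisfies $\theta(x,y)=\theta(2a,2b)\in4\Z$. Thus the Seifert form on $H_{n-1}$ with $\theta(x,y)=1$ and $\theta(y,x)=3$ meets all the conditions of level less than $n$, but has no adapted extension.
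\end{exa}

\section{Realising Seifert forms and Euler classes}\label{sec:realisation}

In this section we map the manifold $V$ of a surgery presentation injectively into $\R^d$, where $d$ is $5$ or $6$. These maps need not be proper. We recall the relevant invariants in Section~\ref{sbs:invariants} and realise them in Section~\ref{sbs:realisation}.

\subsection{Invariants of embedded $2$-handlebodies}\label{sbs:invariants}

Let $U$ be a $2$-handlebody and let $f\colon U\to\R^d$ be an embedding. Let $N\subset\R^d$ be a thin normal disc bundle over $f(U)$. It is a compact, codimension zero submanifold with $f(U)\cap\partial N=f(\partial U)$. We call $E:=\R^d\sm\Int N$ the \emph{exterior} of $f$.

\begin{lem}\label{lem:exterior}
The exterior $E$ is connected and simply-connected. If $d=6$, then $\pi_2(E)=0$. If $d=5$, then linking numbers give an isomorphism
\[
\pi_2(E)\cong H_2(E)\xrightarrow{\ \cong\ }\Hom(H_2(U),\Z).
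\]
\end{lem}

\begin{proof}
The manifold $N$ has only $0$- and $2$-handles, so it is a regular neighbourhood of a $2$-complex, and $E$ is homotopy equivalent to the complement of that complex. Since $d\geq5$, generic paths and $2$-discs miss the complex, which proves the first statement. The Hurewicz theorem and Alexander duality now give $\pi_2(E)\cong H_2(E)\cong H^{d-3}(U)$. Finally, $H^3(U)=0$ and $H^2(U)=\Hom(H_2(U),\Z)$.
\end{proof}

If $d=5$, the orientations determine a positive normal direction to $f(U)$. For $2$-cycles $x$ and $y$ in $\Int U$, set
\[
\theta_f(x,y):=\lk\big(f(x),f(y)^+\big),
\]
where $f(y)^\pm$ denote the small push-offs in the two normal directions. This defines a bilinear form on $H_2(U)$. Linking of $2$-cycles in $\R^5$ is skew-symmetric, so
\[
\theta_f(x,y)+\theta_f(y,x)=\lk\big(f(x),f(y)^+\big)-\lk\big(f(x),f(y)^-\big).
\]
Up to a universal sign, the right-hand side is the intersection number of $x$ and $y$. We choose the convention for the positive normal direction which makes this sign $+1$. Then $\theta_f$ is a Seifert form for the intersection form of $U$, which must therefore be even.

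If $d=6$, the normal bundle of $f$ is an oriented plane bundle, and evaluating its Euler class gives a homomorphism $e_f\colon H_2(U)\to\Z$. The Euler class reduces modulo $2$ to $w_2(U)$, so $e_f$ is characteristic.

Now let $V=\bigcup_n V_n$ come from a surgery presentation. An injective immersion $f\colon V\to\R^d$ restricts to an embedding on each $V_n$, and so $\theta_f$ or $e_f$ is defined on all of $H=H_2(V)$.

\subsection{Realisation}\label{sbs:realisation}

Part (i) of the next proposition is the construction of Kervaire and Levine \cite{Ker65,Lev69}, performed one handle at a time so that the earlier handles never move.

\begin{prop}\label{prop:realisation}
Let $V$, $H$ and $Q$ come from a surgery presentation.
\begin{enumerate}[(i)]
\item For every Seifert form $\theta$ for $Q$ there is an injective immersion $f\colon V\to\R^5$ with $\theta_f=\theta$.
\item For every characteristic homomorphism $c\colon H\to\Z$ there is an injective immersion $f\colon V\to\R^6$ with $e_f=c$.
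\end{enumerate}
\end{prop}

\begin{proof}
The manifold $V$ is built by a sequence of steps, each adding an exterior collar, a $0$-handle or a $2$-handle. It is enough to show that an embedding with the prescribed invariant extends over each step, since the union of the resulting embeddings is an injective immersion. Collars and $0$-handles present no difficulty and do not change $H_2$.

Suppose then that $f\colon U\to\R^d$ has the prescribed invariant, and that $U'$ is obtained from $U$ by attaching a $2$-handle along a framed knot $K\subset\partial U$. Choose a $2$-chain $\sigma$ in $U$ bounded by $K$. Together with the core of the handle it forms a cycle $u$, and $H_2(U')=H_2(U)\oplus\Z u$.

The circle $f(K)$ lies in the boundary of the exterior $E$. By Lemma~\ref{lem:exterior} and general position it bounds an embedded disc $\Delta\subset E$, with interior in $\Int E$, which near its boundary continues $f(U)$ in the outward direction. The normal bundle of $\Delta$ is trivial of rank $d-2$, and the framing of $K$ gives a $2$-frame field in this bundle over $\partial\Delta$. Any extension of this field over $\Delta$ thickens the disc to a $2$-handle $\Delta\times D^2\subset E$, and so extends $f$ to an embedding $f'$ of $U'$.

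Let $d=5$. The union $\Delta\cup f(\sigma)$ is a $2$-cycle, and
\[
y\longmapsto\lk\big(\Delta\cup f(\sigma),\,f(y)^+\big)
\]
is a homomorphism $H_2(U)\to\Z$. Adding an element of $\pi_2(E)$ to $\Delta$ changes it by the image of that element under the isomorphism of Lemma~\ref{lem:exterior}. The modified disc can again be embedded by general position. We may therefore choose $\Delta$ so that this homomorphism is $\theta(u,-)$.

The obstruction to extending the $2$-frame field lies in $\pi_1(\St(3,2))=\pi_1(\SO(3))=\Z/2$, and it changes when one twist is added to the framing of $K$. If it were non-zero, the $2$-handlebody $U''$ obtained by using this twisted framing would embed in $\R^5$. But the self-intersection of $u$ in $U''$ is $Q(u,u)\pm1=2\theta(u,u)\pm1$, whereas a $2$-handlebody in $\R^5$ has even intersection form. So the obstruction vanishes and we obtain $f'$. The forms $\theta_{f'}$ and $\theta$ agree on $H_2(U')\times H_2(U)$. Both are Seifert forms for $Q$, so they also agree on the pairs $(y,u)$ with $y\in H_2(U)$ and on $(u,u)$. Hence they agree on $H_2(U')$.

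Let $d=6$. The $2$-frame field extends because $\pi_1(\St(4,2))=0$. The fibration $\SO(2)\to\SO(4)\to\St(4,2)$ gives an exact sequence
\begin{equation}\label{eq:stiefel}
0\longrightarrow\pi_2(\St(4,2))\xrightarrow{\ \partial\ }\pi_1(\SO(2))=\Z\longrightarrow\pi_1(\SO(4))=\Z/2\longrightarrow0,
\end{equation}
in which $\partial$ sends a $2$-frame field over $S^2$ to the Euler number of the complementary plane bundle, up to sign. Altering the extension by $\alpha\in\pi_2(\St(4,2))$ changes $e_{f'}(u)$ by $\pm\partial\alpha$, which can be any even integer. Both $e_{f'}(u)$ and $c(u)$ are congruent to $Q(u,u)$ modulo $2$, so we can arrange that they are equal.
\end{proof}

\section{Construction of the proper embeddings}\label{sec:surgery}

In Section~\ref{sbs:criterion} we pass from an injective immersion of $V$ in $\R^d$ to a proper embedding of $X$ in $\R^{d+1}$. The main theorems then follow in Section~\ref{sbs:proofs}.

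\subsection{Ambient surgery}\label{sbs:criterion}

\begin{prop}\label{prop:criterion}
Suppose that we are given a surgery presentation of $X$ and an injective immersion $f\colon V\to\R^d$ such that either
\begin{enumerate}[(i)]
\item $d=5$ and $\theta_f$ is adapted, or
\item $d=6$ and $e_f$ vanishes on every $S_n$.
\end{enumerate}
Then $X$ has a proper embedding in $\R^d\times\R$ whose image lies in $\R^d\times(0,\infty)$.
\end{prop}

We will use the Whitney trick in the following form.

\begin{lem}\label{lem:whitney}
Let $P$ be a simply-connected $6$-manifold with boundary. Let $\Delta_1,\dots,\Delta_k$ be maps $(D^3,S^2)\to(P,\partial P)$ which restrict to disjoint embeddings of $S^2$, and suppose that the algebraic intersection numbers $\Delta_i\cdot\Delta_j$ vanish for $i\neq j$. Then the boundary spheres bound disjoint embedded discs in $P$, which meet $\partial P$ transversely and only in their boundaries.
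\end{lem}

\begin{proof}
After homotopies relative to the boundary, the maps are generic immersions which are products in a collar of $\partial P$ and send interior points to interior points. A local modification adds one double point to a disc, so we may assume that each disc has an even number of double points. Since $3$ is odd, interchanging the two sheets at a double point reverses its sign. So these points can be cancelled in pairs by the Whitney trick \cite{Whi44}. These homotopies do not change the numbers $\Delta_i\cdot\Delta_j$. The intersections between distinct discs therefore come in pairs of opposite sign, which the Whitney trick also removes \cite[Theorem 6.6]{Mil65}. At each step the interior of the Whitney disc misses all of the $\Delta_i$ by general position, so no new intersections appear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We refer to the last coordinate of $\R^d\times\R$ as the \emph{height}. We first embed $V^\#$, with the surgery spheres of level $n$ at height $n$, and then perform the surgeries just below these heights.

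\smallskip
\emph{Step 1: the tubes.}
Fix $n\geq1$. The exterior of $f|_{V_n}$ is connected. So the centres of each pair of balls of level $n$ can be joined by an embedded arc in $\R^d$ which meets $f(V_n)$ only at its endpoints, where it is normal to $f(V_n)$. We take these arcs to be disjoint. Thicken each arc to a $1$-handle $D^4\times I$ attached to $f(V_n)$ inside the two balls, and replace $D^4\times\partial I$ by $S^3\times I$. To make the result compatible with the orientations, we let each arc meet $f(V_n)$ on the positive side at both ends if $d=5$. If $d=6$ the thickening can be chosen with either orientation at each end, since $\St(5,4)$ is connected.

This gives an embedding
\[
f_n\colon W_n=V_{n-1}\cup L_n^\#\longrightarrow\R^d
\]
which agrees with $f$ outside the balls of level $n$. Every class in $H_2(W_n)=H_n$ has a representative outside these balls. Hence $\theta_{f_n}=\theta_f$ on $H_n$ in case (i), and $e_{f_n}=e_f$ on $H_n$ in case (ii).

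\smallskip
\emph{Step 2: the graph.}
For each $n\geq 1$ choose a collar $\partial V_n\times[0,1]\subset L_n$, in which $\partial V_n$ is $\partial V_n\times\{1\}$, disjoint from $\partial V_{n-1}$, the balls and the framed surgery spheres. Let $\rho\colon[0,1]\to[0,1]$ be a smooth function which is $0$ near $0$ and $1$ near $1$. Define a smooth function $h\colon V^\#\to\R$ by setting $h(p,t)=n+\rho(t)$ on this collar and $h=n$ on the rest of $L_n^\#$. Define
\[
F\colon V^\#\longrightarrow\R^d\times\R,\qquad F(p):=\big(f_n(p),h(p)\big)\quad\text{for } p\in L_n^\#.
\]
Near $\partial V_n$ both $f_n$ and $f_{n+1}$ agree with $f$, so $F$ is a well-defined immersion. It is proper because $h$ is. Two points of the same height either lie in the same $L_n^\#$, or one lies in $L_n^\#$ and the other in the collar of $\partial V_{n-1}$, where $f_{n-1}=f=f_n$. In both cases they belong to $W_n$, on which $f_n$ is injective. Thus $F$ is a proper embedding. Moreover, only the collar of $\partial V_{n-1}$ has points of height strictly between $n-1$ and $n$, and so
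\begin{equation}\label{eq:slab}
F(V^\#)\cap\big(\R^d\times(n-1,n)\big)\subset f(V_{n-1})\times(n-1,n).
\end{equation}

\smallskip
\emph{Step 3: the discs.}
Fix $n\geq 1$, and let $s_1,\dots,s_k$ be the cores of the surgery spheres of level $n$. Their images under $f_n$ miss $f(V_{n-1})$. Let $O\subset\R^d$ be the interior of the exterior of $f|_{V_{n-1}}$, taken with a disc bundle so thin that $O$ contains these images. Set
\[
P:=O\times(n-1,n].
\]
By Lemma~\ref{lem:exterior} this manifold is simply-connected. The spheres $F(s_i)=f_n(s_i)\times\{n\}$ lie in $\partial P$, and by \eqref{eq:slab} the interior of $P$ misses $F(V^\#)$. We claim that these spheres bound disjoint embedded discs $\Delta_1,\dots,\Delta_k$ in $P$, which meet $\partial P$ transversely and only in their boundaries.

In case (ii), $\pi_2(P)=0$ and $P$ has dimension $7$, so the claim follows from general position.

In case (i), the sphere $s_i$ is disjoint from $V_{n-1}$ and from $s_j$ for $j\neq i$, so no push-off is needed to compute the Seifert form on these pairs. Since $\theta_f$ is adapted,
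\[
\lk\big(f_n(s_i),f(y)\big)=\theta_f([s_i],y)=0,\qquad
\lk\big(f_n(s_i),f_n(s_j)\big)=\theta_f([s_i],[s_j])=0
\]
for all $y\in H_{n-1}$ and $j\neq i$. By the first equation and Lemma~\ref{lem:exterior}, each $f_n(s_i)$ is null-homotopic in $O$, so $F(s_i)$ bounds a singular disc $\Delta_i$ in $P$. The intersection number $\Delta_i\cdot\Delta_j$ can be computed in $\R^5\times(n-1,n]$, where up to sign it is the linking number of the boundaries. It therefore vanishes by the second equation. Now Lemma~\ref{lem:whitney} proves the claim.

\smallskip
\emph{Step 4: the framings.}
We may assume that the discs are vertical near height $n$. The normal bundle of $\Delta_i$ is trivial of rank $d-2$, and over $\partial\Delta_i$ it is the normal bundle of $f_n(s_i)$ in $\R^d$. The framing of $s_i$ in $W_n$ gives a $2$-frame field in it over $\partial\Delta_i$, and hence a class $\alpha_i\in\pi_2(\St(d-2,2))$. In case (i) this group is $\pi_2(\SO(3))=0$. In case (ii) the complementary plane bundle is the normal bundle of $f_n$ restricted to $s_i$. Its Euler number is $e_f([s_i])=0$, so $\alpha_i=0$ by \eqref{eq:stiefel}.

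In both cases the frame field extends over $\Delta_i$. After shrinking the neighbourhoods $s_i\times D^2$, we obtain disjoint embedded copies of $D^3\times D^2$ in $P$, which meet $F(V^\#)$ exactly in the framed spheres $F(s_i\times D^2)=\partial D^3\times D^2$. Replacing each $\partial D^3\times D^2$ by $D^3\times\partial D^2$ performs the surgeries of level $n$ on the submanifold $F(V^\#)$.

The copies of $D^3\times D^2$ used at level $n$ form a compact subset of $\R^d\times(n-1,n]$. These sets are disjoint for different $n$ and form a locally finite family, so we can perform the surgeries of all levels together. The result is a submanifold diffeomorphic to $V'\cong X$. It lies in $\R^d\times(0,\infty)$, and the height is a proper function on it, so it is closed in $\R^d\times\R$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:six} and Theorem~\ref{thm:seven}}\label{sbs:proofs}

We first reduce the construction of the embeddings to the connected case. A closed tubular neighbourhood of a straight ray in $\R^{d+1}$ is diffeomorphic to $\R^d\times[0,\infty)$. Using parallel rays, we find in $\R^{d+1}$ a countably infinite, locally finite family of disjoint closed subsets, each diffeomorphic to this half-space. A manifold has countably many components. So it suffices to embed each component properly in $\R^d\times[0,\infty)$, which is what Proposition~\ref{prop:criterion} provides.

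\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $X$ be connected, open and spin. By Proposition~\ref{prop:presentation} it has a spin surgery presentation. The form $Q$ on $H_2(V)$ is then even, so Proposition~\ref{prop:forms}(i) gives an adapted Seifert form $\theta$. By Proposition~\ref{prop:realisation}(i) there is an injective immersion $f\colon V\to\R^5$ with $\theta_f=\theta$. Proposition~\ref{prop:criterion}(i) now gives a proper embedding of $X$ in $\R^6$.

The converse is well known. Suppose that an oriented $4$-manifold $X$ is properly embedded in $\R^6$. Since $X$ is a closed subset, excision lets us regard the Thom class of its normal bundle as an element of $H^2(\R^6,\R^6\sm X)$. The Euler class is the restriction to $X$ of the image of this element in $H^2(\R^6)=0$. An oriented plane bundle with zero Euler class is trivial, so $TX$ is stably trivial and $X$ is spin.
\end{proof}

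\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Let $X$ be connected, open and oriented, and choose a surgery presentation by Proposition~\ref{prop:presentation}. Proposition~\ref{prop:forms}(ii) gives a characteristic homomorphism $c$ which vanishes on every $S_n$. By Proposition~\ref{prop:realisation}(ii) there is an injective immersion $f\colon V\to\R^6$ with $e_f=c$, and Proposition~\ref{prop:criterion}(ii) gives a proper embedding of $X$ in $\R^7$.
\end{proof}

\section{Applications to topological embeddings and regular fibres}\label{sec:applications}

It remains to deduce the two corollaries from Theorem~\ref{thm:six}.

\subsection{Closed topological $4$-manifolds}

We use Quinn's theorem that the complement of a point in a connected topological $4$-manifold admits a smooth structure \cite{Qui82}, \cite[\S8.2]{FQ90}.

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Let $M$ be a closed, connected, spin, topological $4$-manifold and let $p\in M$. Choose a smooth structure on $M\sm\{p\}$. Stiefel--Whitney classes are topological invariants, so this is an open, spin, smooth $4$-manifold. By Theorem~\ref{thm:six} it embeds properly in $\R^6$. Passing to one-point compactifications gives a continuous injection $M\to S^6$, which is a topological embedding because $M$ is compact. It is not surjective, so it can be viewed as an embedding in $\R^6$, and its image is a smooth submanifold away from the image of $p$.

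The converse goes back to Thom \cite{Tho52}, and we recall the argument. Suppose that $M\subset S^6$ is a closed, orientable, topological $4$-manifold. Then $M$ is a retract of a compact polyhedral neighbourhood $K$. Under Alexander duality, the operation
\[
\Sq^2\colon H^2(K;\Z/2)\longrightarrow H^4(K;\Z/2)
\]
is dual to $\Sq^2\colon H^1(S^6\sm K;\Z/2)\to H^3(S^6\sm K;\Z/2)$, because $\Sq^2$ is its own conjugate in the Steenrod algebra. The latter operation vanishes for degree reasons. Hence every class in $H^2(M;\Z/2)$ has square zero, and the Wu formula gives $w_2(M)=0$.
\end{proof}

\subsection{Regular fibres}

\begin{proof}[Proof of Corollary~\ref{cor:fibres}]
A regular fibre of a smooth map $\R^6\to\R^2$ has trivial normal bundle, so it is spin. If it is compact, then its signature vanishes by the Cappell--Shaneson criterion.

Conversely, let $X$ be connected and spin, and either non-compact or closed with signature zero. By Theorem~\ref{thm:six} or the Cappell--Shaneson criterion, respectively, we may regard $X$ as a properly embedded submanifold of $\R^6$. View its oriented normal bundle as a complex line bundle, and pull this back to an open tubular neighbourhood. The pulled-back bundle has a tautological section, which vanishes transversely along $X$ and trivialises the bundle elsewhere. Use this trivialisation to glue the bundle to the trivial line bundle over the open set $\R^6\sm X$. We obtain a complex line bundle over $\R^6$ with a section vanishing transversely and exactly along $X$. Since $\R^6$ is contractible the bundle is trivial, and the section is a smooth map $\R^6\to\mathbb{C}$ with regular fibre $X$.
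\end{proof}

\begin{thebibliography}{Rub82}

\bibitem[K3]{K3}
R.~\.{I}. Baykur, R.~C. Kirby and D.~Ruberman (eds.), \emph{K3: A New Problem List in Low-Dimensional Topology}, Math. Surveys Monogr. 295, Amer. Math. Soc., 2026.

\bibitem[BH70]{BH70}
J.~Bo\'echat and A.~Haefliger, \emph{Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension $4$ dans $\R^7$}, Essays on Topology and Related Topics, Springer, 1970, 156--166.

\bibitem[CS79]{CS79}
S.~E. Cappell and J.~L. Shaneson, \emph{Imbeddings and immersions of four-dimensional manifolds in $\R^6$}, Geometric Topology (Athens, Georgia, 1977), Academic Press, 1979, 301--303.

\bibitem[Don87]{Don87}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[Fan94]{Fan94}
F.~Fang, \emph{Embedding four manifolds in $\R^7$}, Topology \textbf{33} (1994), 447--454.

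\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-Manifolds}, Princeton Math. Ser. 39, Princeton Univ. Press, 1990.

\bibitem[GS99]{GS99}
R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Hir61]{Hir61}
M.~W. Hirsch, \emph{On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. (2) \textbf{73} (1961), 566--571.

\bibitem[Kap79]{Kap79}
S.~J. Kaplan, \emph{Constructing framed $4$-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979), 237--263.

\bibitem[Ker65]{Ker65}
M.~A. Kervaire, \emph{Les n{\oe}uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem[Lev69]{Lev69}
J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem[Mil65]{Mil65}
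J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton Univ. Press, 1965.

\bibitem[Qui82]{Qui82}
F.~Quinn, \emph{Ends of maps. III. Dimensions $4$ and $5$}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem[Rub82]{Rub82}
D.~Ruberman, \emph{Imbedding four-manifolds and slicing links}, Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 107--110.

\bibitem[Sko08]{Sko08}
A.~Skopenkov, \emph{Embedding and knotting of manifolds in Euclidean spaces}, Surveys in Contemporary Mathematics, London Math. Soc. Lecture Note Ser. 347, Cambridge Univ. Press, 2008, 248--342; arXiv:math/0604045.

\bibitem[TV]{TV}
P.~Teichner and E.~Vogt, \emph{All $4$-manifolds have spin$^c$ structures}, unpublished note.

\bibitem[Tho52]{Tho52}
R.~Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{69} (1952), 109--182.

\bibitem[Whi44]{Whi44}
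H.~Whitney, \emph{The self-intersections of a smooth $n$-manifold in $2n$-space}, Ann. of Math. (2) \textbf{45} (1944), 220--246.

\end{thebibliography}

\end{document}
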